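\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Short constructions of non-holomorphic Lefschetz fibrations]
{Short constructions of non-holomorphic Lefschetz fibrations with $(-1)$-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamada, Kobayashi and Monden found two kinds of non-holomorphic Lefschetz fibrations over $S^2$ with $(-1)$-sections: simply-connected ones violating the slope inequality, in each genus $g\geq 3$, and infinitely many with non-complex total spaces, in each genus $g\geq 4$. We give shorter proofs of both results. The first uses only odd chain relations, and produces a second $(-1)$-section. The second makes one substitution in the monodromy of the function $p(x)(w+1/w)$ on $T^2\times\CP^1$, and is the same for all genera.
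\end{abstract}

\maketitle

\section{Introduction}
Smooth Lefschetz fibrations are modeled on holomorphic ones, but there are many more of them. The usual way to get a non-holomorphic example is a twisted fiber sum, and this never has a $(-1)$-section. The purpose of this paper is to give simple proofs of the following two theorems, which are due to Hamada, Kobayashi and Monden \cite{HKM}.

\begin{thm}\label{A}
For every $g\geq 3$ there is a genus-$g$ Lefschetz fibration $f:X\to S^2$ with $\pi_1(X)=1$, two disjoint $(-1)$-sections, and slope
\[
\lambda_f=\frac{4g^2}{g^2+g+2}<4-\frac4g .
\]
Thus $f$ violates the slope inequality and is non-holomorphic.
\end{thm}

\begin{thm}\label{B}
For every $g\geq 4$ and $n\geq 1$ there is a genus-$g$ Lefschetz fibration $f_n:X_n\to S^2$ with two disjoint $(-1)$-sections such that $\pi_1(X_n)\cong\Z\oplus\Z_n$ and neither orientation of $X_n$ is induced by a complex structure. Thus the $f_n$ are non-holomorphic, and no two of the $X_n$ are homotopy equivalent.
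\end{thm}

Theorem~\ref{A} is slightly stronger than its counterpart in \cite{HKM}, which provides one section. No result of \cite{HKM} is used here. We now describe the earlier work and what changes in the proofs.

\subsection{$(-1)$-sections and pencils}
By Stipsicz \cite{St} and Smith \cite{Sm}, a fibration with a $(-1)$-section is not a nontrivial fiber sum, so all the fibrations above are indecomposable. Blowing down one section gives the following consequence, also found in \cite{HKM} (see Remark~\ref{pencils}).

\begin{cor}\label{C}
Non-holomorphic Lefschetz pencils exist on simply-connected $4$-manifolds in every genus $g\geq 3$, and on infinitely many $4$-manifolds that are non-complex for both orientations in every genus $g\geq 4$.
\end{cor}

We keep the basic idea of \cite{KM,HKM}: a substitution inside a subsurface that misses the sections preserves them, and it can be twisted by a diffeomorphism of that subsurface.

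\subsection{Simply-connected examples of small slope}
Xiao \cite{Xi} proved that holomorphic fibrations have slope at least $4-4/g$, and Monden \cite{Mo} showed that smooth Lefschetz fibrations over $S^2$ need not. The examples with a $(-1)$-section in \cite{HKM} start from a chain relation. Four chain substitutions and three conjugating maps are used to assemble the interior curves of a lantern, and a lantern substitution then lowers the slope.

\c{C}engel and Korkmaz \cite{CK} lower the slope in another way. They create a bounding pair of vanishing cycles by a twisted fiber sum, and replace it by an odd chain. (The chain relation of length three also underlies the long factorizations of \cite{DKP,BMV}.) We borrow their substitution. Our observation is that a single partial conjugation of the chain relation already creates the bounding pair, so neither a fiber sum nor a lantern is needed.

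\subsection{Non-complex total spaces}
Ozbagci and Stipsicz \cite{OS} obtained non-complex total spaces with fundamental group $\Z\oplus\Z_n$ from fiber sums twisted by the $n$th power of a Dehn twist; see also \cite{Kor} and \cite[Section 4.2]{ABKP}. We use the same twist and the same obstruction. Baykur \cite{Ba2} built non-complex pencils of genus $3$ by combining pencils of genus $2$.

The proof of Theorem~\ref{B} in \cite{HKM} makes two substitutions in a lift of the Matsumoto--Cadavid--Korkmaz relation. The resulting word depends on $g$ modulo $4$, and the fundamental group is computed from a list of words for the vanishing cycles. We instead use an elementary pencil on $T^2\times\CP^1$, and substitute its genus-$(g-1)$ version once into its genus-$g$ version. The projection to $T^2$ tells us which subgroup the vanishing cycles normally generate. We therefore need to locate only two of them, and the fundamental group comes from one application of the Picard--Lefschetz formula. Unlike \cite{HKM}, we do not draw the other vanishing cycles.

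\section{Preliminaries}
\subsection{Notation}
We write $\Sigma_g^b$ for a compact connected oriented surface of genus $g$ with $b$ boundary components, $\Gamma(S)$ for the mapping class group of a surface $S$ relative to $\partial S$, and $t_c$ for the right-handed Dehn twist about $c$. A \emph{positive word} is a word $Q=t_{v_1}\cdots t_{v_\ell}$, and the $v_i$ are its \emph{curves}. For a mapping class $\psi$ we put $Q^\psi=t_{\psi(v_1)}\cdots t_{\psi(v_\ell)}$. This positive word represents $\psi Q\psi^{-1}$.

\subsection{Substitutions}
Suppose that the curves of a subword $Q$ of a positive word $W$ lie in a subsurface $S$, and that $Q'$ is a positive word equal to $Q$ in $\Gamma(S)$. Replacing $Q$ by $Q'$ is a \emph{substitution}. It does not change the mapping class of $W$. If $Q$ represents the product of the boundary twists of $S$, which is central in $\Gamma(S)$, then we may take $Q'=Q^\psi$ for any $\psi\in\Gamma(S)$. This is a \emph{partial conjugation} in the sense of Auroux \cite{Au}.

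\subsection{The odd chain relation}
Simple closed curves $c_1,\dots,c_{2h+1}$ form a \emph{chain} if consecutive ones meet transversely once and the other pairs are disjoint. A regular neighborhood of their union is a copy of $\Sigma_h^2$. If $d,d'$ are its boundary curves, then in its mapping class group
\begin{equation}\label{chain}
(t_{c_1}\cdots t_{c_{2h+1}})^{2h+2}=t_dt_{d'} ;
\end{equation}
see \cite[Proposition 4.12]{FaM}.

\section{Lefschetz fibrations}
\subsection{Monodromy and sections}\label{basics}
The facts in this subsection are standard; see \cite[Chapter 8]{GS}. A \emph{Lefschetz fibration} is a smooth map $f:X\to S^2$ from a closed oriented $4$-manifold which has the form $z_1z_2$, in orientation-preserving complex charts, near each critical point. A small perturbation puts the critical points in distinct fibers. We call $f$ \emph{relatively minimal} if all vanishing cycles are \emph{essential}, that is, none bounds a disk in the closed fiber. The fibrations of Theorems~\ref{A} and~\ref{B} will have this property.

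Let $\delta_1,\dots,\delta_b$ be the boundary curves of $\Sigma_g^b$, where $g\geq 2$ and $b\geq1$. A positive word $W$ equal to $t_{\delta_1}\cdots t_{\delta_b}$ in $\Gamma(\Sigma_g^b)$ defines a genus-$g$ Lefschetz fibration $X_W\to S^2$ with $b$ disjoint $(-1)$-sections, whose vanishing cycles are the curves of $W$. Conversely, such a fibration gives such a word, by taking the vanishing cycles in the complement of the sections. An \emph{elementary transformation} $t_ut_v\to t_{t_u(v)}t_u$ does not change the fibration. The inclusion of the closed fiber induces an isomorphism
\begin{equation}\label{pi1}
\pi_1(\Sigma_g)/\langle\!\langle\text{curves of }W\rangle\!\rangle\cong\pi_1(X_W),
\end{equation}
where the brackets denote the normal closure.

\subsection{Signatures}
We need one case of the formula of Matsumoto and Endo.

\begin{thm}[\cite{Ma,E}]\label{endo}
Suppose that the $\ell$ vanishing cycles of a Lefschetz fibration $X\to S^2$ of genus $g\geq1$ are nonseparating, and are all invariant up to isotopy under one hyperelliptic involution. Then $\sigma(X)=-\frac{g+1}{2g+1}\,\ell$.
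\end{thm}

The next lemma is contained in the work of Endo and Nagami \cite{EN}. We include a direct proof.

\begin{lem}\label{sig}
A partial conjugation preserves the signature. The substitution of $(t_{c_1}t_{c_2}t_{c_3})^4$ for $t_dt_{d'}$ given by \eqref{chain} with $h=1$ lowers it by $6$.
\end{lem}

\begin{proof}
For a positive word $Q$ on $S$, let $M_Q$ be the Lefschetz fibration over the disk with fiber $S$ and monodromy $Q$. Its boundary is the open book determined by the class of $Q$ in $\Gamma(S)$. A substitution removes $M_Q$ from the total space and glues in $M_{Q'}$. By Novikov additivity the signature changes by $\sigma(M_{Q'})-\sigma(M_Q)$, whatever the ambient fibration is. For $Q'=Q^\psi$ this is zero, since $M_{Q^\psi}\cong M_Q$.

In the second case, cap off $S=\Sigma_1^2$ to a torus. There $t_dt_{d'}$ is the monodromy of $T^2\times S^2$ blown up twice, which has signature $-2$. The substitution turns it into a genus-one fibration with twelve nonseparating vanishing cycles, which has signature $-8$ by Theorem~\ref{endo}.
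\end{proof}

\subsection{Obstructions to holomorphicity}
A Lefschetz fibration is \emph{non-holomorphic} if no orientation-preserving diffeomorphisms of the total space and the base carry it to a holomorphic map. If $f:X\to S^2$ has genus $g\geq 2$ and $\ell>0$ critical points, then $e(X)=4-4g+\ell$. With $K^2=3\sigma+2e$ and $\chi_h=(\sigma+e)/4$, the \emph{slope} of $f$ is
\begin{equation}\label{slope}
\lambda_f=\frac{K^2(X)+8(g-1)}{\chi_h(X)+g-1}=\frac{4(3\sigma(X)+2\ell)}{\sigma(X)+\ell}.
\end{equation}

\begin{thm}[Slope inequality, \cite{Xi}]\label{xiao}
If such an $f$ is holomorphic and relatively minimal, then $\lambda_f\geq 4-4/g$.
\end{thm}

The second obstruction is the argument of \cite{OS}; compare \cite{Ba1}.

\begin{lem}\label{noncomplex}
A closed oriented $4$-manifold with $b_1=1$ and indefinite intersection form has no complex structure with either orientation.
\end{lem}

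\begin{proof}
Otherwise, blowing down gives a minimal complex surface with $b_1=1$ and $b_2^+>0$. By the Enriques--Kodaira classification \cite{BHPV,FrM}, a minimal surface with odd $b_1$ is either of class VII, in which case $b_2^+=0$, or elliptic with $e=0$. In the latter case $b_2=e-2+2b_1=0$. Both cases contradict $b_2^+>0$.
\end{proof}

\section{Simply-connected fibrations violating the slope inequality}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $g\geq 3$, and regard $\Sigma_g^2$ as a regular neighborhood of a chain $c_1,\dots,c_{2g+1}$. Put
\[
t_i=t_{c_i},\qquad A=t_1\cdots t_5,\qquad B=t_6\cdots t_{2g+1},\qquad C=AB .
\]
By \eqref{chain}, $C^{2g+2}=t_{\delta_1}t_{\delta_2}$. This word has length $(2g+1)(2g+2)$. The chain is invariant under a hyperelliptic involution, so the signature is $-2(g+1)^2$ by Theorem~\ref{endo}. Collecting the first six copies of $A$ by elementary transformations, we rewrite the word as
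\begin{equation}\label{start}
R\,A^6\,C^{2g-4},\qquad\text{where } R=B^{A}B^{A^2}\cdots B^{A^6}.
\end{equation}

Let $S\cong\Sigma_2^2$ be a regular neighborhood of $c_1\cup\dots\cup c_5$. Cutting $S$ along $c_1$ gives $\Sigma_1^4$. In the cut surface, choose a curve $c'$ which together with one copy of $c_1$ bounds a subsurface $U\cong\Sigma_1^2$. The two sides of $c'$ are joined in $S$ along $c_1$, so $c'$ is nonseparating in $S$. Since $c_5$ is nonseparating in $S$ too, some $\psi\in\Gamma(S)$ sends $c_5$ to $c'$.

By \eqref{chain}, $A^6$ is the product of the boundary twists of $S$, so we may replace it in \eqref{start} by $(A^\psi)^6$. This subword ends with $t_{c'}$, and the next letter is $t_1$. We replace $t_{c'}t_1$ by $(t_{u_1}t_{u_2}t_{u_3})^4$, where $u_1,u_2,u_3$ is a chain with regular neighborhood $U$. The result is
\[
W=R\,(A^\psi)^5\,(t_1t_2t_3t_4)^\psi\,(t_{u_1}t_{u_2}t_{u_3})^4\,t_2\cdots t_{2g+1}\,C^{2g-5}=t_{\delta_1}t_{\delta_2}.
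\]
It defines a genus-$g$ Lefschetz fibration $f:X\to S^2$ with two disjoint $(-1)$-sections. All the vanishing cycles are nonseparating, so $f$ is relatively minimal.

Since $2g-5\geq1$, every $c_i$ is a curve of $W$. The surface $\Sigma_g^2$ deformation retracts to $\bigcup c_i$, which becomes contractible when a disk is attached to each $c_i$. Hence $\pi_1(X)=1$ by \eqref{pi1}.

The length of $W$ is $\ell=(2g+1)(2g+2)+10$, and Lemma~\ref{sig} gives $\sigma(X)=-2(g+1)^2-6$. Thus $3\sigma(X)+2\ell=2g^2$ and $\sigma(X)+\ell=2(g^2+g+2)$. By \eqref{slope},
\[
\lambda_f=\frac{4g^2}{g^2+g+2}=4-\frac4g-\frac{4(g-2)}{g(g^2+g+2)}<4-\frac4g .
\]
Theorem~\ref{xiao} shows that $f$ is non-holomorphic.
\end{proof}

\section{Fibrations with non-complex total spaces}

We first describe the fiber. Let $h\geq 3$, and let $D_1,\dots,D_{h-1}$ be disjoint closed disks in an oriented torus $T$. Let
\[
\rho:F_h\to T
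\]
be the double cover that is branched at two interior points of each $D_j$ and is trivial over $T^\circ=T\setminus\bigcup\operatorname{int}D_j$. Up to diffeomorphism it depends only on $h$, and $F_h$ has genus $h$. The preimage $N=\rho^{-1}(D_1)$ is an annulus. Its boundary curves $d,d'$ are nonseparating in $F_h$.

\begin{lem}\label{pencil}
One can remove $4(h-1)$ disjoint disks from $F_h\setminus(d\cup d')$, exactly two of them in $N$, so that the product of the boundary twists equals a positive word $t_dt_{d'}P$ with the following property. Its curves are essential in $F_h$, and they normally generate the kernel of the surjection $\rho_*:\pi_1(F_h)\to\pi_1(T)$.
\end{lem}

\begin{proof}
Take a simple branched covering $p:T\to\CP^1$ of degree $h-1\geq 2$ with $0$ and $\infty$ as regular values, and give $T$ the complex structure that makes $p$ holomorphic. Let $q(w)=w+1/w$, which has zeros $\pm i$, poles $0,\infty$ and critical values $\pm2$. Consider the meromorphic function
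\[
\varphi(x,w)=p(x)\,q(w)\qquad\text{on } T\times\CP^1 .
\]
It is undefined at the $4(h-1)$ points where one factor has a zero and the other a pole, and it has the local form $z_1/z_2$ there. Blowing up these base points gives a holomorphic map $Y\to\CP^1$ with $4(h-1)$ disjoint $(-1)$-sections.

This map is a Lefschetz fibration. Each of the fibers over $0$ and $\infty$ is a transverse union of two tori $T\times\{w\}$ and $h-1$ spheres $\{x\}\times\CP^1$, all of multiplicity one. Off these fibers, $\log\varphi=\log p+\log q$ is locally a sum of functions of separate variables, each with nondegenerate critical points.

Every fiber over $\mathbb C\setminus\{0\}$ maps finitely onto $T$, so none of its components is a sphere. Each sphere over $0$ or $\infty$ contains two nodes. An innermost vanishing cycle bounding a disk would give a sphere component with just one node, so all vanishing cycles are essential.

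Choose $\varepsilon>0$ so that $p$ has no critical value of modulus at most $\varepsilon$, and let the $D_j$ be the components of $\{|p|\leq\varepsilon\}$. For $0<s\ll\varepsilon$, the fiber $\{q(w)=s/p(x)\}$ is a double cover of $T$ branched where $p=\pm s/2$, that is, at two points of each $D_j$. The cover is trivial over $T^\circ$, because $|s/p|<2$ there. So this fiber is $F_h$, and $\rho$ is the restriction of the projection $Y\to T$. That projection is an isomorphism on fundamental groups, and the assertion about $\rho_*$ follows from \eqref{pi1}.

Finally, let $x_1$ be the zero of $p$ in $D_1$. The base points in $N$ are $(x_1,0)$ and $(x_1,\infty)$. The functions $p,q$ are coordinates on a bidisk $\{|p|\leq\varepsilon,\ |q|\leq1\}$ about each of the two nodes $(x_1,\pm i)$. These bidisks contain no base point. The fiber meets each in the annulus $\{pq=s\}$, whose boundary circle $\{|p|=\varepsilon\}$ is $d$ for one node and $d'$ for the other. Hence $d$ and $d'$ are the vanishing cycles of these nodes, in the complement of the sections, and we may begin the monodromy word with them.
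\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $g\geq4$. Apply Lemma~\ref{pencil} with $h=g$, and cap off all boundary components except the two in $N$. We obtain
\begin{equation}\label{outer}
t_dt_{d'}P=t_{\delta_1}t_{\delta_2}\qquad\text{in }\Gamma(\Sigma_g^2).
\end{equation}
The subsurface $S=F_g\setminus\operatorname{int}N$ of $\Sigma_g^2$ has boundary $d\cup d'$. Forgetting the two branch points in $D_1$ replaces $N$ by two disks. This turns $\rho$ into the cover $\rho':F_{g-1}\to T$, with $S\subset F_{g-1}$ and $\rho'=\rho$ on $S$.

Now apply Lemma~\ref{pencil} to $F_{g-1}$, as we may since $g-1\geq3$. Cap off all but two of its $4(g-2)\geq 8$ boundary components. After an isotopy of $F_{g-1}$, the two disks still removed are the components of $F_{g-1}\setminus S$. We obtain a positive word $Q$ with
\[
Q=t_dt_{d'}\qquad\text{in }\Gamma(S),
\]
whose curves span $V=\ker\bigl(\rho'_*:H_1(F_{g-1};\Z)\to H_1(T;\Z)\bigr)$.

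Let $a,b\subset T^\circ$ be oriented simple closed curves meeting transversely once, and let $a_\pm,b_\pm\subset S$ be their lifts to the two sheets over $T^\circ$. Put $\psi=t_{a_+}^n$. Substituting $Q^\psi$ into \eqref{outer} gives
\[
Q^\psi P=t_{\delta_1}t_{\delta_2}.
\]
This defines a genus-$g$ Lefschetz fibration $f_n:X_n\to S^2$ with two disjoint $(-1)$-sections. It is relatively minimal. Indeed, a disk in $F_g$ bounded by a curve of $Q^\psi$ could not contain the essential annulus $N$, so it would lie in $S\subset F_{g-1}$, contrary to Lemma~\ref{pencil}.

We check that the discarded curves $d$ and $d'$ are still trivial in $\pi_1(X_n)$. In the surface from which $S$ was obtained by capping, join $d$ by an arc $\alpha$ to a boundary component $\delta$ that gets capped. The word $Q$, before capping, is the product of all the boundary twists, so it sends $\alpha$ to $d^{\pm1}\alpha\,\delta^{\pm1}$. On the other hand, a twist $t_v$ changes a path only by inserting copies of $v$. So these two paths become homotopic relative to their endpoints when disks are attached along the curves of $Q$. As $\delta$ bounds a disk in $S$, the loop $d$ lies in the normal closure of the curves of $Q$ in $\pi_1(S)$. The same holds for $Q^\psi$, since $\psi$ fixes $d$. Thus $d$ is trivial in $\pi_1(X_n)$, and so is $d'$, which is parallel to $d$ in $F_g$.

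By Lemma~\ref{pencil}, killing $d$, $d'$ and the curves of $P$ in $\pi_1(F_g)$ leaves $\pi_1(T)=\Z a\oplus\Z b$. It remains to kill the curves of $Q^\psi$, so \eqref{pi1} gives
\[
\pi_1(X_n)\cong(\Z a\oplus\Z b)/\rho'_*\psi_*(V).
\]
For $v\in V$ the Picard--Lefschetz formula gives
\[
\rho'_*\psi_*(v)=\rho'_*\bigl(v\pm n(v\cdot a_+)\,a_+\bigr)=\pm n(v\cdot a_+)\,a .
\]
The class $v=b_+-b_-$ lies in $V$ and has $v\cdot a_+=\pm1$. Hence $\rho'_*\psi_*(V)=n\Z a$, and $\pi_1(X_n)\cong\Z\oplus\Z_n$.

In particular $b_1(X_n)=1$, and the $X_n$ have distinct homotopy types. A fiber has square zero and meets a section once, so the intersection form is indefinite. By Lemma~\ref{noncomplex}, $X_n$ has no complex structure with either orientation.
\end{proof}

\begin{rem}\label{pencils}
To deduce Corollary~\ref{C}, blow down one of the two sections of $X$ or $X_n$. The fundamental group is unchanged, and the pencil is non-holomorphic because its blow-up is. The fiber now has square $1$ and the other section has square $-1$, so Lemma~\ref{noncomplex} applies to the blow-down of $X_n$ as well.
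\end{rem}

\begin{thebibliography}{99}

\bibitem{ABKP} J.~Amor\'os, F.~Bogomolov, L.~Katzarkov and T.~Pantev, \emph{Symplectic Lefschetz fibrations with arbitrary fundamental groups}, with an appendix by I.~Smith, J. Differential Geom. \textbf{54} (2000), 489--545.

\bibitem{Au} D.~Auroux, \emph{Mapping class group factorizations and symplectic $4$-manifolds: some open problems}, Proc. Sympos. Pure Math. \textbf{74}, Amer. Math. Soc., 2006, 123--132.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Ba1} R.~\.I.~Baykur, \emph{Non-holomorphic surface bundles and Lefschetz fibrations}, Math. Res. Lett. \textbf{19} (2012), 567--574.

\bibitem{Ba2} R.~\.I.~Baykur, \emph{Small symplectic Calabi-Yau surfaces and exotic $4$-manifolds via genus-$3$ pencils}, arXiv:1511.05951.

\bibitem{BMV} R.~\.I.~Baykur, N.~Monden and J.~Van Horn-Morris, \emph{Positive factorizations of mapping classes}, arXiv:1412.0352.

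\bibitem{CK} A.~\c{C}engel and M.~Korkmaz, \emph{Low-slope Lefschetz fibrations}, arXiv:2012.07685.

\bibitem{DKP} E.~Dalyan, M.~Korkmaz and M.~Pamuk, \emph{Arbitrarily long factorizations in mapping class groups}, arXiv:1309.3778.

\bibitem{E} H.~Endo, \emph{Meyer's signature cocycle and hyperelliptic fibrations}, Math. Ann. \textbf{316} (2000), 237--257.

\bibitem{EN} H.~Endo and S.~Nagami, \emph{Signature of relations in mapping class groups and non-holomorphic Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3179--3199.

\bibitem{FaM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FrM} R.~Friedman and J.~Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

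\bibitem{HKM} N.~Hamada, R.~Kobayashi and N.~Monden, \emph{Nonholomorphic Lefschetz fibrations with $(-1)$-sections}, Pacific J. Math. \textbf{298} (2019), 375--398. Our comparisons refer to the version arXiv:1609.02420.

\bibitem{KM} R.~Kobayashi and N.~Monden, \emph{Lefschetz pencils and finitely presented groups}, arXiv:1404.5380.

\bibitem{Kor} M.~Korkmaz, \emph{Noncomplex smooth $4$-manifolds with Lefschetz fibrations}, Internat. Math. Res. Notices (2001), 115--128.

\bibitem{Ma} Y.~Matsumoto, \emph{On $4$-manifolds fibered by tori, II}, Proc. Japan Acad. Ser. A \textbf{59} (1983), 100--103.

\bibitem{Mo} N.~Monden, \emph{Lefschetz fibrations with small slope}, Pacific J. Math. \textbf{267} (2014), 243--256.

\bibitem{OS} B.~Ozbagci and A.~Stipsicz, \emph{Noncomplex smooth $4$-manifolds with genus-$2$ Lefschetz fibrations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3125--3128.

\bibitem{Sm} I.~Smith, \emph{Geometric monodromy and the hyperbolic disc}, Q. J. Math. \textbf{52} (2001), 217--228.

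\bibitem{St} A.~Stipsicz, \emph{Indecomposability of certain Lefschetz fibrations}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1499--1502.

\bibitem{Xi} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
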